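\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Soliton resolution and non-integrable peakons\\ for the mixed Camassa--Holm equation}
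\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the large-time behaviour of the integrable Camassa--Holm equation
  with both quadratic and cubic nonlinearity, for all integrable momentum densities
  that lie between its two equilibrium values.
  The momentum splits, with an error tending to zero in $L^1$, into a finite or infinite
  train of ``patches'', travelling waves in which it takes only those two values.
  Every train with distinct, admissible and summable velocities and arbitrary phases comes from
  exactly one solution.
  We also treat step-like data, give explicit multisoliton formulas, and prove stability.
  The peakons of the same equation behave differently.
  Answering a question of Xia, Qiao and Li, we show that the $N$-peakon system is Hamiltonian,
  but that for $N \ge 3$ it has no rational constants of motion independent of momentum and energy.
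\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1995 and 1996, Fokas~\cite{fokas} and Fuchssteiner~\cite{fuchssteiner} obtained,
in connection with water waves, an integrable equation with both quadratic and cubic terms:
\begin{equation}
  \label{eq:general}
  m_t + k_1 \bigl( (u^2-u_x^2)\, m \bigr)_x + k_2 \, (u m_x + 2 u_x m) = 0,
  \qquad m = u - u_{xx}.
\end{equation}
It is often called the CH--mCH equation, because $k_1=0$ gives the
Camassa--Holm (CH) equation~\cite{ch} and $k_2=0$ gives the modified Camassa--Holm (mCH) equation.
Xia, Qiao and Li~\cite{xql} gave a Lax pair for it, and the local Cauchy problem was studied in~\cite{lqy}.
We consider the mixed case $k_1 k_2 \neq 0$.
Measuring $u$ in units of $-k_2/k_1$ and taking $-k_2^2 t/k_1$ as the new time, we may write the equation as
\begin{equation}
  \label{eq:main}
  m_t + (vm)_x + u_x m = 0,
  \qquad v = u - u^2 + u_x^2,
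  \qquad u = \tfrac12 e^{-\abs{x}} * m .
\end{equation}

Like CH and mCH, the mixed equation has weak solutions called \emph{multipeakons},
\begin{equation}
  \label{eq:peakons}
  u(x,t) = \sum_{j=1}^N p_j(t) \, e^{-\abs{x-x_j(t)}} .
\end{equation}
For the CH equation these are the true solitons.
Beals, Sattinger and Szmigielski~\cite{bss} computed them explicitly, and
Eckhardt and Teschl~\cite{et1,et2} proved McKean's conjecture~\cite{mckean} that
solutions with integrable momentum split into peakons as $t \to \pm\infty$.
The conservative multipeakons of the mCH equation were computed by Chang and Szmigielski~\cite{cs1}.

Much less is known in the mixed case.
Single peakons and trains of peakons are orbitally stable under suitable
conditions~\cite{lloq,hzt}, and the two-peakon problem was solved in~\cite{xql}.
Xia, Qiao and Li~\cite[Section~3.3]{xql} asked whether the $N$-peakon system is an integrable
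Hamiltonian system, and Matsuno~\cite{matsuno} pointed out the lack of multisoliton solutions.
Riemann--Hilbert methods give large-time asymptotics for related problems with continuous spectrum,
such as the mCH equation on a nonzero background~\cite{bks}.
The spectrum relevant here is discrete, and we know of no earlier description of the
large-time behaviour of general decaying solutions of~\eqref{eq:main}.

We address both the peakon question and the large-time problem.
The peakon system turns out to be Hamiltonian, but for $N \ge 3$ every constant of motion which is rational in
$p_j$ and $e^{x_j-x_{j+1}}$ depends on the total momentum and the energy
(Theorem~\ref{thm:peakons}). So it does not inherit the integrability of the PDE in the way CH peakons do.

The solitons of~\eqref{eq:main} are of another kind.
Since $v_x = u_x(1-2m)$, the equation can be written as
\begin{equation}
  \label{eq:transport}
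  m_t + v m_x = -2 u_x \, m (1-m).
\end{equation}
Thus the values $m=0$ and $m=1$ are both preserved along characteristics, and so is the condition
$0 \le m \le 1$, which we impose everywhere except in the section on peakons.
The indicator function of an interval of length~$w$, which we call a \emph{patch},
is a travelling wave with velocity $\frac12(1-e^{-w})$.
Our main result, Theorem~\ref{thm:resolution}, says that every integrable solution with $0 \le m \le 1$ satisfies
\begin{equation}
  \label{eq:intro-resolution}
  \Bigl\lVert m(\cdot,t) - \sum_j \one_{(c_j t + \beta_j^\pm - w_j, \, c_j t + \beta_j^\pm)} \Bigr\rVert_{L^1}
  \to 0
  \qquad \text{as $t \to \pm\infty$},
\end{equation}
with explicit velocities, widths and phases.
No smoothness, smallness or genericity is assumed.
The convergence is strong convergence of the momentum itself, which is impossible for smooth CH solutions,
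whose momentum concentrates into point masses.
The theorem also covers step-like data, where one of the solitons is a kink.

\begin{remark}
  \label{rem:dispersion}
  Add a term $\kappa u_x$ to~\eqref{eq:general}, and suppose that
  $k_1 r^2 + k_2 r + \kappa/2$ has two distinct real zeros $r_0$ and~$r_1$.
  In the variables $(u-r_0)/(r_1-r_0)$, $x+\kappa t/2$ and $-k_1(r_1-r_0)^2 t$,
  the equation again becomes~\eqref{eq:main}.
  Our results therefore apply to it on the backgrounds $r_0$ and~$r_1$.
  For $k_2=0$, our kink is the ``weak kink'' found in~\cite{xql}.
\end{remark}

\begin{remark}
  The spectral problem used below is a Krein string.
  The same first-order system appears for the two-component mCH equation~\cite{chs},
  and a change of variables which depends on~$m$ turns it into the CH spectral problem
  (a related map from mCH to CH is given in~\cite{kloq}).
  Accordingly, Section~\ref{sec:spectral} runs parallel to~\cite{et1}.
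  The idea of obtaining asymptotics by letting norming constants tend to $0$ or~$\infty$ is due to
  Eckhardt and Teschl~\cite{et1,et2}; limits in the spectral data are also used to remove
  peakons from explicit solutions in~\cite{sl}.
  We identify such limits by counting contributions to a trace formula,
  and a second trace formula~\eqref{eq:mass}, special to the mixed equation, gives the strong convergence.
  The proof of~\eqref{eq:intro-resolution} needs no inverse spectral theory.
  For the uniqueness of the solution with given asymptotics we use a theorem of Eckhardt~\cite{eckhardt}.
\end{remark}

Sections~\ref{sec:solutions} and~\ref{sec:spectral} set up the solutions and their spectral data.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:results} states the general results.
The main tool is developed in Section~\ref{sec:limits}, and it is applied to the asymptotics in
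Section~\ref{sec:proof-asymptotics} and to the inverse problem and stability in Section~\ref{sec:proof-inverse}.
Section~\ref{sec:peakons}, on peakons, can be read independently.

\section{Solutions and characteristic curves}
\label{sec:solutions}

For a measurable function $m \colon \R \to [0,1]$, let
\begin{equation}
  a = e^x m, \qquad b = e^{-x}(1-m), \qquad
  A(x) = \int_{-\infty}^x a, \qquad B(x) = \int_x^\infty b .
\end{equation}
Then $0 \le A \le e^x$ and $0 \le B \le e^{-x}$. Moreover $u-u_x = e^{-x}A$ and $1-u-u_x = e^x B$, so that
\begin{equation}
  \label{eq:uAB}
  u_x = \tfrac12 (1 - e^{-x}A - e^x B), \qquad v = u_x + AB .
\end{equation}
By a \emph{solution} we mean a function $m \colon \R^2 \to [0,1]$, continuous in $t$ with values in
$L^1_{\mathrm{loc}}$, which satisfies~\eqref{eq:main} in the sense of distributions.
Note that $n = 1-m$ then satisfies $n_t + (vn)_x - u_x n = 0$, so $1-m$ is a solution too.
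The following elementary proposition provides the flow.

\begin{proposition}
  \label{prop:flow}
  For every measurable $m_0 \colon \R \to [0,1]$ there is a unique solution with $m(\cdot,0)=m_0$.
  Its characteristic curves, defined by $X_t = v(X,t)$ and $X(\xi,0)=\xi$, form increasing bi-Lipschitz maps
  $\xi \mapsto X(\xi,t)$. Under the substitution $x = X(\xi,t)$,
  \begin{equation}
    \label{eq:lagrangian}
    a \, dx = a_0 e^{\sigma} d\xi, \qquad b \, dx = b_0 e^{-\sigma} d\xi,
    \qquad \text{where $\sigma_t = AB$ and $\sigma|_{t=0}=0$}.
  \end{equation}
\end{proposition}

\begin{proof}
  Consider the system
  \begin{equation}
    \label{eq:banach}
    \begin{gathered}
      \sigma_t = AB, \qquad X_t = AB + r, \qquad r = \tfrac12(1 - e^{-X}A - e^X B), \\
      A = \int_{-\infty}^\xi a_0 e^\sigma, \qquad B = \int_\xi^\infty b_0 e^{-\sigma},
    \end{gathered}
  \end{equation}
  for $\sigma$ and $\zeta = X-\xi$, with zero initial values.
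  Its right-hand side is Lipschitz on bounded subsets of $C_b \times W^{1,\infty}$, and also of $C_b \times C_b$.
  So there is a local solution in the first space, which is unique in the second.

  Put $\mu = m_0 e^{\sigma-\zeta}$ and $\nu = (1-m_0)e^{\zeta-\sigma}$, so that $\mu_t = -r\mu$ and $\nu_t = r\nu$.
  Differentiating~\eqref{eq:banach} shows that $D = X_\xi - \mu - \nu$ satisfies
  $D_t = \frac12 (e^{-X}A - e^X B) D$. Hence $X_\xi = \mu+\nu$, and $X$ is bi-Lipschitz.
  Define $m(X,t) = \mu/(\mu+\nu) \in [0,1]$; this function is continuous in $t$ with values in $L^1_{\mathrm{loc}}$.
  Then~\eqref{eq:lagrangian} holds, and~\eqref{eq:uAB} gives $r = u_x(X,t)$ and $X_t = v(X,t)$.
  Since $0 \le AB \le 1$ and $\abs{r} \le \frac12$, the solution of~\eqref{eq:banach} is global.
  For a test function~$f$,
  \begin{equation*}
    \frac{d}{dt} \int f m \, dx = \frac{d}{dt} \int f(X) \, \mu \, d\xi = \int (f'v - f u_x) \, m \, dx ,
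  \end{equation*}
  which is~\eqref{eq:main}.

  Conversely, for any solution, $v$ and $u_x$ are bounded, continuous, and Lipschitz in~$x$.
  The linear transport equations for $m$ and $1-m$ are therefore solved uniquely by characteristics.
  This gives~\eqref{eq:lagrangian} with $\sigma_t = v-u_x = AB$, so $(\sigma,\zeta)$ solves~\eqref{eq:banach}.
\end{proof}

\begin{definition}
  For an interval $I$, let
  \begin{equation}
    T_I(m) = \iint_{y<x, \ x,y \in I} e^{y-x} \, m(y) \bigl( 1-m(x) \bigr) \, dy \, dx,
    \qquad T(m) = T_\R(m).
  \end{equation}
  Let $\M$ be the set of measurable $m \colon \R \to [0,1]$ with $T(m)<\infty$.
  Let $\M_0$ be the set of measurable $m \colon \R \to [0,1]$ with $m \in L^1$,
  and $\M_1$ the set of those with $m - \one_{(-\infty,0)} \in L^1$.
\end{definition}

We have $\M_0 \cup \M_1 \subset \M$, since $T(m) \le 1 + \int_0^\infty m + \int_{-\infty}^0 (1-m)$.
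All three sets are invariant under the flow, by~\eqref{eq:lagrangian}.
Up to the symmetry $m \mapsto 1-m$, the sets $\M_0$ and~$\M_1$ contain all data
that approach $0$ or~$1$ integrably at each end of the line.
For $m \in \M$ we have $T(m) = \int aB = \int Ab$, and hence
\begin{equation}
  \label{eq:AB}
  A(x)B(x) \le \min \Bigl( \int_{-\infty}^x aB, \int_x^\infty Ab \Bigr) \to 0
  \qquad \text{as $x \to \pm\infty$}.
\end{equation}

\section{The spectral data}
\label{sec:spectral}

Let $m \in \M$. The spectral problem for $\phi = (\chi,\psi)^T$ is
\begin{equation}
  \label{eq:spectral}
  \chi' = a \psi, \qquad \psi' = -z b \chi .
\end{equation}
For an interval $I$, define
\begin{equation}
  \label{eq:WI}
  W_I(z) = 1 + \sum_{k \ge 1} (-z)^k \int_{y_1<x_1<\dots<y_k<x_k} \prod_{i=1}^k a(y_i) \, b(x_i) \, dy_i \, dx_i ,
\end{equation}
with all variables in $I$, and write $W = W_\R$.

\begin{lemma}
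  \label{lem:product}
  Let $S_I$ be the Hilbert--Schmidt operator on $L^2(I)$ with kernel
  $S(x,y) = \sqrt{b(x) a(y)} \, \one_{y<x}$, and let $\kappa_n$ be the nonzero eigenvalues of $S_I^* S_I$. Then
  $W_I(z) = \prod_n (1-\kappa_n z)$ and $\sum_n \kappa_n = T_I(m)$.
\end{lemma}

\begin{proof}
  The $k$th elementary symmetric function of the $\kappa_n$ is the squared Hilbert--Schmidt norm of
  $\bigwedge^k S_I$. This is the integral of $\det\bigl(S(x_i,y_j)\bigr)^2$ over increasing $k$-tuples $x$ and~$y$.
  For almost all such tuples, $\det(\one_{y_j<x_i})$ is $1$ if they interlace as in~\eqref{eq:WI},
  and $0$ otherwise.
\end{proof}

In particular $\abs{W_I(z)} \le W(-\abs{z}) \le e^{T(m)\abs{z}}$, and $W$ has exponential type zero.
Termwise integration shows that the \emph{Jost solutions} $\phi_\pm = (\chi_\pm,\psi_\pm)^T$, given by
\begin{equation}
  \label{eq:jost}
  \psi_- = W_{(-\infty,x)}, \quad \chi_- = \int_{-\infty}^x a\psi_-, \qquad
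  \chi_+ = W_{(x,\infty)}, \quad \psi_+ = z \int_x^\infty b\chi_+ ,
\end{equation}
satisfy~\eqref{eq:spectral}. They obey the bounds
\begin{equation}
  \label{eq:bounds}
  \abs{\psi_-}, \abs{\chi_+} \le C, \qquad
  \abs{\chi_-} \le CA \le Ce^x, \qquad
  \abs{\psi_+} \le CB \le Ce^{-x},
\end{equation}
where $C$ depends only on upper bounds for $\abs{z}$ and $T(m)$.
Wronskians of solutions are constant, and $\phi_+ \to (1,0)^T$ at $+\infty$, while $\phi_- \to (0,1)^T$ at $-\infty$.
This has two consequences. First, by~\eqref{eq:AB},
\begin{equation}
  \label{eq:wronskian}
  \chi_+ \psi_- - \chi_- \psi_+ = W .
\end{equation}
Second, we have the following criterion.
\begin{itemize}
\item[(J)] A solution which is bounded near $+\infty$, with $\psi \to 0$ there, equals $\chi(+\infty)\,\phi_+$.
  A solution which is bounded near $-\infty$, with $\chi \to 0$ there, equals $\psi(-\infty)\,\phi_-$.
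\end{itemize}

\begin{definition}
  The \emph{eigenvalues} of $m$ are the zeros $0<z_1<z_2<\cdots$ of~$W$.
  By~\eqref{eq:wronskian}, $\phi_-(z_j,\cdot) = \gamma_j \, \phi_+(z_j,\cdot)$ with $\gamma_j \neq 0$.
  The \emph{norming constants} $\omega_j > 0$ are defined by
  \begin{equation}
    \frac{1}{\omega_j} = \int_\R b(x) \, \chi_+(z_j,x)^2 \, dx ,
  \end{equation}
  and the pairs $(z_j,\omega_j)$ are the \emph{spectral data} of~$m$. We also write
  \begin{equation}
    \lambda_j = 1/z_j, \qquad c_j = \lambda_j/2, \qquad w_j = -\ln(1-\lambda_j) \quad (\text{if $\lambda_j \le 1$}).
  \end{equation}
\end{definition}

The integral is finite by~\eqref{eq:bounds}. It is nonzero, since otherwise $\psi_+$, and hence $\psi_-$, would vanish identically.
Splitting the $k$th integral in~\eqref{eq:WI} at each of its $k$ points $x_i$ gives $W'(z) = -\int b \chi_- \chi_+$. Thus
\begin{equation}
  \label{eq:gamma}
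  \gamma_j = -\omega_j \, W'(z_j).
\end{equation}
So the zeros of $W$ are simple, and Lemma~\ref{lem:product} gives the first trace formula,
\begin{equation}
  \label{eq:trace}
  W(z) = \prod_j (1-\lambda_j z), \qquad T(m) = \sum_j \lambda_j .
\end{equation}
Replacing $m$ by $m(\cdot+s)$ leaves $z_j$ unchanged and multiplies $\omega_j$ and $\gamma_j$ by $e^{-s}$.

At $z=1$ the system~\eqref{eq:spectral} can be solved explicitly. By (J),
\begin{align}
  \label{eq:one-plus}
  \phi_+(1,x) &= \exp\Bigl( -\int_x^\infty m \Bigr) \, (1, e^{-x})^T && \text{if $m \in \M_0 \cup \M_1$}, \\
  \label{eq:one-minus}
  \phi_-(1,x) &= \exp\Bigl( -\int_{-\infty}^x (1-m) \Bigr) \, (e^x, 1)^T && \text{if $m \in \M_1$}.
\end{align}

\begin{lemma}
  If $m \in \M_1$, then $z_1=1$. If $m \in \M_0$, then all $z_j>1$, and
  \begin{equation}
    \label{eq:mass}
    \int_\R m \, dx = \sum_j w_j .
  \end{equation}
\end{lemma}

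\begin{proof}
  The operator norm of $S_{(x,\infty)}$ is continuous in $x$ and tends to $0$ as $x \to +\infty$.
  It never equals~$1$, since $W_{(x,\infty)}(1)>0$ by~\eqref{eq:one-plus}.
  Letting $x \to -\infty$, we get $\lambda_j \le 1$ for all~$j$, and
  $\prod_j (1-\lambda_j) = W(1) = \exp(-\int_\R m)$.
\end{proof}

\begin{proposition}
  \label{prop:time}
  For a solution in $\M$, the eigenvalues are constant and $\omega_j(t) = \omega_j(0) \, e^{c_j t}$.
\end{proposition}

\begin{proof}
  We use the variable $\xi$, and in this proof we write $a$, $b$ for the densities $a_0e^\sigma$, $b_0e^{-\sigma}$.
  Then $a_t = ABa$, $b_t = -ABb$, $A_\xi = a$ and $B_\xi = -b$. For $z \neq 0$ and $c = 1/(2z)$, the matrices
  \begin{equation*}
    U = \begin{pmatrix} 0 & a \\ -zb & 0 \end{pmatrix}, \qquad
    V = \frac12 \begin{pmatrix} AB+c & -2cA \\ B & -AB-c \end{pmatrix}
  \end{equation*}
  therefore satisfy $U_t - V_\xi + UV - VU = 0$.
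  Since $0 \le AB \le 1$, the series~\eqref{eq:jost} may be differentiated termwise in $t$ at fixed~$\xi$,
  and $\partial_t \phi_\pm \to 0$ as $\xi \to \pm\infty$.
  It follows that $\partial_t \phi_\pm - (V \mp c/2)\phi_\pm$ solves $\phi_\xi = U\phi$.
  By~\eqref{eq:AB} and~\eqref{eq:bounds} it tends to zero as $\xi \to \pm\infty$, so it vanishes by~(J).
  As $V$ is traceless, \eqref{eq:wronskian} gives $W_t=0$.
  Differentiating $\phi_- = \gamma_j \phi_+$ gives $\dot\gamma_j = c_j \gamma_j$, and~\eqref{eq:gamma} finishes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

When $m$ is piecewise constant with values $0$ and~$1$, equation~\eqref{eq:main} says that each jump moves with velocity~$v$.

\begin{example}[One soliton]
  For the patch $m = \one_{(-w/2,\,w/2)}$ we have
  \begin{equation*}
    u(x) = \begin{cases} 1 - e^{-w/2} \cosh x, & \abs{x} \le w/2, \\ \sinh(w/2) \, e^{-\abs{x}}, & \abs{x} \ge w/2. \end{cases}
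  \end{equation*}
  This is a $C^1$ wave with the tails of a peakon and a rounded crest.
  At both jumps $u^2=u_x^2$, so they move with the same velocity $v = u = \frac12(1-e^{-w})$.
  The \emph{hole} $1-m$ has this velocity too.
  The limiting case $w=\infty$ is the \emph{kink} $\one_{(-\infty,\,t/2)}$, which is faster than every patch.
\end{example}

\begin{example}[Two patches]
  Let $1<z_1<z_2$ and $\omega_j = \omega_j(0) \, e^{c_j t}$.
  Theorem~\ref{thm:formulas} below gives the solution $m = \one_{(l_2,r_2)} + \one_{(l_1,r_1)}$, where
  \begin{equation*}
    e^{r_1} = \omega_1+\omega_2, \qquad e^{l_1} = q \, e^{r_1}, \qquad
    e^{r_2} = \frac{q \, (z_2-z_1)^2 \, \omega_1 \omega_2}{z_1(z_1-1)\,\omega_1 + z_2(z_2-1)\,\omega_2}, \qquad
    e^{l_2} = \frac{e^{r_2-w_1-w_2}}{q},
  \end{equation*}
  and $q = 1 - (\omega_1+\omega_2)/(z_1\omega_1+z_2\omega_2)$.
  The patches never touch. The width $-\ln q$ of the right one grows from $w_2$ to~$w_1$,
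  while the total width stays constant.
\end{example}

\begin{example}[A kink overtaking a patch]
  If $z_1=1$ in these formulas, then $l_2=-\infty$.
  As $t \to -\infty$ we see a kink at $r_2$, far behind a patch of width~$w_2$.
  As $t \to +\infty$ the kink is at $r_1$, and the gap $(r_2,l_1)$ is a hole of width~$w_2$ far behind it.
  So the kink turns the patch into a hole.
\end{example}

\section{Solution formulas and asymptotics}
\label{sec:results}

Given a solution in $\M_0$ or $\M_1$, define the phases
\begin{equation}
  \label{eq:phases}
  \beta_j^+ = \ln \omega_j(0) + 2 \sum_{i<j} \ln\Bigl( \frac{c_i}{c_j} - 1 \Bigr), \qquad
  \beta_j^- = \ln \omega_j(0) + 2 \sum_{i>j} \ln\Bigl( 1 - \frac{c_i}{c_j} \Bigr),
\end{equation}
where the second sum converges by~\eqref{eq:trace}, and the intervals
\begin{equation}
  I_j^\pm(t) = c_j t + \beta_j^\pm + (-w_j,0), \qquad
  \tilde I_j(t) = c_j t + \beta_j^+ + \ln\lambda_j + (0,w_j).
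\end{equation}
In $\M_1$ we have $w_1=\infty$, so $I_1^\pm(t)$ is a half-line.

\begin{theorem}[Soliton resolution]
  \label{thm:resolution}
  The following formulas hold with errors that tend to zero in $L^1(\R)$.
  \begin{itemize}
  \item For every solution in $\M_0$,
    \begin{equation}
      m(\cdot,t) = \sum_{j} \one_{I_j^\pm(t)} + o(1) \qquad \text{as $t \to \pm\infty$}.
    \end{equation}
  \item For every solution in $\M_1$,
    \begin{equation}
      \begin{aligned}
        m(\cdot,t) &= \one_{I_1^-(t)} + \sum_{j \ge 2} \one_{I_j^-(t)} + o(1) && \text{as $t \to -\infty$}, \\
        m(\cdot,t) &= \one_{I_1^+(t)} - \sum_{j \ge 2} \one_{\tilde I_j(t)} + o(1) && \text{as $t \to +\infty$}.
      \end{aligned}
    \end{equation}
  \end{itemize}
\end{theorem}

\begin{remark}
  The corresponding errors in $u$ tend to zero in $W^{2,1}$, hence in $H^1$ and in~$C^1$.
  Also, the indicator function of an interval is not in $H^{1/2}$.
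  By weak compactness, every nonzero solution in $\M_0$, however smooth,
  therefore satisfies $\norm{u(\cdot,t)}_{H^s} \to \infty$ as $t \to \pm\infty$ for all $s \ge 5/2$.
\end{remark}

\begin{theorem}
  \label{thm:inverse}
  The spectral data give a bijection from $\M_0$ onto the set of empty, finite or infinite sequences $(z_j,\omega_j)$ with
  \begin{equation*}
    1 < z_1 < z_2 < \cdots, \qquad \sum_j 1/z_j < \infty, \qquad \omega_j > 0 .
  \end{equation*}
  They also give a bijection from $\M_1$ onto the set of nonempty sequences with the same properties, except that $z_1=1$.
\end{theorem}

In view of~\eqref{eq:phases}, this has the following consequence.

\begin{corollary}[Asymptotic completeness]
  Fix one of the two signs. For every summable sequence $\frac12 \ge c_1 > c_2 > \dots > 0$ and all real numbers $\beta_j^\pm$,
  exactly one solution in $\M_0 \cup \M_1$ has these asymptotic velocities and phases.
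\end{corollary}

For finite data $(z_j,\omega_j)_{j=1}^N$ and a function $f(z)$, put
\begin{equation}
  D_k[f] = \sum_{\substack{I \subset \{1,\dots,N\} \\ \abs{I}=k}} \Delta_I^2 \prod_{i \in I} \omega_i f(z_i),
  \qquad \Delta_I = \prod_{\substack{i,j \in I \\ i<j}} (z_j-z_i), \qquad D_0[f]=1 .
\end{equation}

\begin{theorem}[The $N$-solitons]
  \label{thm:formulas}
  The element of $\M_0 \cup \M_1$ with spectral data $(z_j,\omega_j)_{j=1}^N$ is $m = \sum_{k=1}^N \one_{(l_k,r_k)}$,
  where $-\infty \le l_N < r_N < \dots < l_1 < r_1$ are given by
  \begin{equation}
    \label{eq:formulas}
    e^{r_k} = \frac{D_k[1] \, D_{k-1}[z-1]}{D_{k-1}[z] \, D_{k-1}[z^2-z]}, \qquad
    e^{l_k} = \frac{D_k[1] \, D_k[z-1]}{D_k[z] \, D_{k-1}[z^2-z]} .
  \end{equation}
  With $\omega_j = \omega_j(0) \, e^{t/(2z_j)}$, this is a solution of~\eqref{eq:main} for all $t \in \R$.
\end{theorem}

\begin{theorem}[Stability]
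  \label{thm:stability}
  Let $m_*$ be an $N$-soliton in $\M_0$, or a kink.
  Let $\mathcal{I}$ be the set of elements of $\M_0 \cup \M_1$ with the same eigenvalues as~$m_*$.
  For every $\epsilon>0$ there is a $\delta>0$ such that every solution with $\norm{m(\cdot,0)-m_*}_{L^1}<\delta$
  stays within $L^1$-distance $\epsilon$ of $\mathcal{I}$ for all $t \in \R$.
\end{theorem}

\section{Limits of spectral data}
\label{sec:limits}

\subsection{Preparations}

\begin{lemma}
  \label{lem:one}
  If $m \in \M$ has exactly one eigenvalue $1/\lambda$, with norming constant~$\omega$, then
  $m = \one_{(s_1,s_2)} + \one_{(s_3,\infty)}$ for some $-\infty \le s_1<s_2<s_3 \le \infty$, and
  \begin{equation}
    \label{eq:one}
    \lambda = (1-e^{s_1-s_2})(1-e^{s_2-s_3}), \qquad 1/\omega = e^{-s_2} - e^{-s_3}.
  \end{equation}
  In particular, with $w = -\ln(1-\lambda)$:
  \begin{itemize}
  \item if $\lambda=1$ or $m \in L^1$, then $m$ is the indicator function of $\ln\omega + (-w,0)$;
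  \item if $1-m \in L^1$, then $1-m$ is the indicator function of $\ln(\lambda\omega) + (0,w)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $s_1$ be the essential infimum of $\{m>0\}$ and $s_3$ the essential supremum of $\{m<1\}$.
  Since $T(m)>0$, we have $s_1<s_3$.
  The term $k=2$ in~\eqref{eq:WI} vanishes, so the pairs $x<y$ in $(s_1,s_3)$ with $m(x)<1$ and $m(y)>0$ form a null set.
  Hence $m=1$ on $(s_1,s_2)$ and $m=0$ on $(s_2,s_3)$, for some~$s_2$.
  Now $\lambda = T(m)$ gives the first formula in~\eqref{eq:one}.
  The second holds because $\chi_+(1/\lambda,x)$ equals $1$ for $x>s_2$ and $0$ for $x<s_1$.
\end{proof}

\begin{lemma}
  \label{lem:zeros}
  Let $F_n(z) = \prod_k (1-\kappa_{n,k}z)$, where $\kappa_{n,k} > 0$ and the sums $\tau_n = \sum_k \kappa_{n,k}$ are bounded.
  Let $\lambda_i$, $i \in J$, be distinct positive numbers with sum~$\Lambda$.
  Suppose that for each $i \in J$ there are points $z_i^n \to 1/\lambda_i$ with $F_n(z_i^n) \to 0$.
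  Then $\liminf \tau_n \ge \Lambda$.
  If moreover $\limsup \tau_n \le \Lambda+\epsilon$, then every locally uniform limit $F$ of a subsequence satisfies
  \begin{equation}
    \Bigl\lvert F(z) - \prod_{i \in J} (1-\lambda_i z) \Bigr\rvert \le e^{\Lambda\abs{z}} \bigl( e^{\epsilon\abs{z}} - 1 \bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  The $F_n$ form a normal family, so it suffices to consider a convergent subsequence.
  Its limit satisfies $F(0)=1$ and $F(1/\lambda_i)=0$.
  Let $J' \subset J$ be finite, and let $\Lambda' = \sum_{J'} \lambda_i$.
  By Hurwitz's theorem, for each $i \in J'$ one of the $\kappa_{n,k}$ tends to~$\lambda_i$.
  The remaining ones have sum $\tau_n' = \tau_n - \Lambda' + o(1) \ge 0$,
  and the product of their factors differs from $1$ by at most $e^{\tau_n' \abs{z}}-1$.
  Let $n \to \infty$, and then let $J'$ increase to~$J$.
\end{proof}

\subsection{What happens when solitons escape to infinity}

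The next theorem is the basis of all the proofs in Sections~\ref{sec:proof-asymptotics} and~\ref{sec:proof-inverse} that involve limits.
A superscript $n$ marks quantities belonging to~$m_n$.

\begin{theorem}
  \label{thm:limit}
  Let $\lambda_j = 1/z_j$, $j \in J$, be distinct positive numbers with finite sum.
  Suppose that $m_n \in \M$, that $m_n \to m$ weak-$*$ in $L^\infty$, and that $T(m_n) \to \sum_J \lambda_j$.
  Suppose also that, for each $j \in J$ and all large~$n$, the spectral data of $m_n$ include a pair $(z_j^n,\omega_j^n)$, where
  \begin{equation*}
    z_j^n \to z_j, \qquad \omega_j^n \to \omega_j \in [0,\infty].
  \end{equation*}
  Split $J$ into $J_-$, $J_0$ and $J_+$ according to whether $\omega_j=0$, $0<\omega_j<\infty$ or $\omega_j=\infty$.
  Then $m \in \M$, and its spectral data are exactly the pairs
  \begin{equation}
    \bigl( z_j, \, C_j^2 \omega_j \bigr), \quad j \in J_0,
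    \qquad \text{where} \quad C_j = \prod_{i \in J_+} \Bigl( 1 - \frac{\lambda_i}{\lambda_j} \Bigr).
  \end{equation}
  Moreover, for $j \in J_0$ we have $\phi_+^n(z_j^n,x) \to C_j \, \phi_+(z_j,x)$ for every~$x$.
\end{theorem}

\begin{proof}
  Let $\Lambda_-$, $\Lambda_0$, $\Lambda_+$ be the sums of $\lambda_j$ over $J_-$, $J_0$, $J_+$.
  For $r>0$, the functions $\int_{-r}^x a^n$ converge uniformly on $[-r,r]$.
  Hence $T_{(-r,r)}(m_n) \to T_{(-r,r)}(m)$, and so $m \in \M$.
  By Lemma~\ref{lem:zeros} with $\epsilon=0$, the functions $W^n$ converge locally uniformly to $\prod_J (1-\lambda_j z)$,
  whose zeros are simple.
  By~\eqref{eq:gamma}, $\abs{\gamma_j^n}$ therefore tends to $0$ on $J_-$, to a positive number on $J_0$, and to $\infty$ on~$J_+$.

  \emph{The eigenvalues in $J_0$ survive.}
  Let $j \in J_0$. Applying~\eqref{eq:bounds} to both sides of $\phi_+^n = \phi_-^n/\gamma_j^n$, we get
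  \begin{equation*}
    \abs{\chi_+^n(z_j^n,x)} \le C \min(1,e^x), \qquad \abs{\psi_+^n(z_j^n,x)} \le C \min(1,e^{-x}),
  \end{equation*}
  with $C$ independent of~$n$. By~\eqref{eq:spectral} these functions are locally equi-Lipschitz.
  Let $(\chi,\psi)$ be the locally uniform limit of any convergent subsequence.
  It satisfies the same bounds, and it solves~\eqref{eq:spectral} for $m$ at $z=z_j$.
  Since $e^{-x}(\chi_+^n)^2 \to e^{-x}\chi^2$ in $L^1$, we have $\int b\chi^2 = 1/\omega_j \neq 0$.
  By (J), this solution is a nonzero multiple of both Jost solutions.
  Thus $z_j$ is an eigenvalue of~$m$, with norming constant $\chi(+\infty)^2 \omega_j$.
  In particular, $T(m) \ge \Lambda_0$.

  \emph{There are no other eigenvalues.}
  Fix $r>0$. By~\eqref{eq:jost} and~\eqref{eq:bounds},
  \begin{equation*}
    \abs{W^n_{(r,\infty)}(z_i^n)} \le \frac{Ce^r}{\abs{\gamma_i^n}} \to 0 \quad (i \in J_+), \qquad
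    \abs{W^n_{(-\infty,-r)}(z_i^n)} \le Ce^r \abs{\gamma_i^n} \to 0 \quad (i \in J_-).
  \end{equation*}
  Lemmas~\ref{lem:product} and~\ref{lem:zeros} give
  $\liminf T_{(r,\infty)}(m_n) \ge \Lambda_+$ and $\liminf T_{(-\infty,-r)}(m_n) \ge \Lambda_-$.
  On the other hand,
  \begin{equation}
    \label{eq:superadditive}
    T_{(-\infty,-r)}(m_n) + T_{(-r,r)}(m_n) + T_{(r,\infty)}(m_n) \le T(m_n) \to \Lambda_- + \Lambda_0 + \Lambda_+ .
  \end{equation}
  Hence $T_{(-r,r)}(m) \le \Lambda_0$ for every~$r$, and so $T(m) = \Lambda_0$.
  By~\eqref{eq:trace}, $m$ has no further eigenvalues.

  \emph{The constants $C_j$.}
  Put $\epsilon_r = \Lambda_0 - T_{(-r,r)}(m)$, which tends to $0$ as $r \to \infty$.
  By~\eqref{eq:superadditive}, $\limsup T_{(r,\infty)}(m_n) \le \Lambda_+ + \epsilon_r$.
  Lemma~\ref{lem:zeros}, applied to $W^n_{(r,\infty)} = \chi_+^n(\cdot,r)$, gives
  $\abs{\chi(r)-C_j} \le e^{\Lambda_+ z_j}(e^{\epsilon_r z_j}-1)$.
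  Thus $\chi(+\infty) = C_j$. The limit $(\chi,\psi)^T = C_j \phi_+(z_j,\cdot)$ does not depend on the subsequence.
\end{proof}

\section{Proof of the asymptotics}
\label{sec:proof-asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
  Fix one direction of time, and write $\beta_j$ for the corresponding phase~\eqref{eq:phases}.
  By Proposition~\ref{prop:time}, the translate $m(\cdot+c_jt,t)$ has the spectral data
  $\bigl( z_i, \, \omega_i(0) \, e^{(c_i-c_j)t} \bigr)$.
  So Theorem~\ref{thm:limit} applies, with $J_0=\{j\}$, to each of its weak-$*$ limit points.
  Every such limit point has the single eigenvalue~$z_j$, with norming constant $C_j^2\omega_j(0) = e^{\beta_j}$.

  We claim that there are a function $\rho(x,t)$ with values in $[0,1]$ and intervals $I_j(t)$ of length $w_j$ and velocity $c_j$ such that
  \begin{equation}
    \label{eq:claim}
    \int_\R \rho \, dx \to \sum_j w_j, \qquad \int_{I_j(t)} \rho \, dx \to w_j \quad \text{for each $j$},
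  \end{equation}
  where $j$ runs over the indices with $z_j>1$.

  In $\M_0$, take $\rho=m$ and $I_j = I_j^\pm$. The first limit holds by~\eqref{eq:mass}.
  The limit points above are integrable, so by Lemma~\ref{lem:one} they all equal $\one_{(\beta_j-w_j,\,\beta_j)}$.
  This gives the second limit.

  In $\M_1$, let $y = t/2+\beta_1$ and $\rho = \abs{m - \one_{(-\infty,y)}}$.
  By Lemma~\ref{lem:one}, the translate $m(\cdot+t/2,t)$ converges weak-$*$ to $\one_{(-\infty,\beta_1)}$.
  We evaluate the Jost solutions of this translate at $z=1$ and $x=\beta_1$.
  By~\eqref{eq:one-plus} and the last statement of Theorem~\ref{thm:limit},
  $\exp(-\int_y^\infty \rho) \to C_1$.
  By~\eqref{eq:one-plus} and~\eqref{eq:one-minus}, the relation $\psi_- = \gamma_1(0)\,\psi_+$ reads
  \begin{equation*}
    \exp\Bigl( -\int_{-\infty}^y \rho \Bigr) = \gamma_1(0) \, e^{-\beta_1} \exp\Bigl( -\int_y^\infty \rho \Bigr).
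  \end{equation*}
  Therefore
  \begin{equation*}
    \exp\Bigl( -\int_\R \rho \Bigr) \to \gamma_1(0) \, e^{-\beta_1} C_1^2 = \frac{\gamma_1(0)}{\omega_1(0)} = -W'(1) = \prod_{j \ge 2} (1-\lambda_j),
  \end{equation*}
  which is the first limit in~\eqref{eq:claim}.
  Now let $j \ge 2$, and let $\hat m$ be a limit point of $m(\cdot+c_jt,t)$.
  Since $c_j<\frac12$ and $\int\rho$ stays bounded, we have $\hat m \in L^1$ if $t \to -\infty$, and $1-\hat m \in L^1$ if $t \to +\infty$.
  Lemma~\ref{lem:one} gives the second limit in~\eqref{eq:claim}, with $I_j = I_j^-$ and $I_j = \tilde I_j$, respectively.

  For a set $U$ of finite measure,
  \begin{equation}
    \label{eq:L1}
    \norm{\rho - \one_U}_{L^1} = \int_\R \rho + \abs{U} - 2\int_U \rho .
  \end{equation}
  Fix $K$, and let $U$ be the union of the $I_j(t)$ with $j \le K$. These intervals are disjoint for large $\abs{t}$,
  so by~\eqref{eq:claim} the right-hand side of~\eqref{eq:L1} tends to $\sum_{j>K} w_j$. Hence
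  \begin{equation*}
    \limsup \Bigl\lVert \rho - \sum_j \one_{I_j(t)} \Bigr\rVert_{L^1} \le 2\sum_{j>K} w_j ,
  \end{equation*}
  and we let $K \to \infty$. This proves the theorem in~$\M_0$.
  In $\M_1$, it remains to note that $m - \one_{(-\infty,y)} = \sgn(x-y)\,\rho$,
  that $\sum_{j \ge 2} w_j < \infty$,
  and that each $I_j(t)$ eventually lies to the right of $y$ as $t \to -\infty$ and to the left of $y$ as $t \to +\infty$.
\end{proof}

\section{Proofs for the inverse problem and for stability}
\label{sec:proof-inverse}

\subsection{Finite spectral data}
\label{sec:finite}

We show that~\eqref{eq:formulas} defines a function with the prescribed spectral data.
The argument uses Stieltjes's construction of a discrete string, as in~\cite{bss}.

Let $\chi_0(z),\dots,\chi_N(z)$ be the orthogonal polynomials of the measure $\sum_j \omega_j \delta_{z_j}$,
with $\chi_N = \prod_j (1-z/z_j)$. Their zeros are positive, and we normalize them by $\chi_k(0)=1$.
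For $1 \le k \le N$ put
\begin{equation*}
  d_k = \norm{\chi_{k-1}}^{-2}, \qquad K_k = \sum_{i=1}^k d_i \chi_{i-1}, \qquad \psi_k = zK_k, \qquad \psi_0=0 .
\end{equation*}
Then $\langle K_k,f \rangle = f(0)$ whenever $\deg f<k$.
Both $K_k$ and $(\chi_{k-1}-\chi_k)/z$ are therefore orthogonal polynomials of degree $k-1$ for $\sum_j z_j\omega_j\delta_{z_j}$,
and their leading coefficients have the same sign. Thus, for some $g_k>0$,
\begin{equation}
  \label{eq:recurrence}
  \psi_k - \psi_{k-1} = z d_k \chi_{k-1}, \qquad \chi_{k-1} - \chi_k = g_k \psi_k .
\end{equation}
Heine's formula~\cite[Section~2.2]{szego} says that the orthogonal polynomial of degree~$k$, at the point~$\zeta$,
is a constant multiple of $D_k[z-\zeta]$. Applied to the two measures, it gives
\begin{equation}
  \label{eq:heine}
  \chi_k(\zeta) = \frac{D_k[z-\zeta]}{D_k[z]}, \qquad K_k(\zeta) = \frac{D_{k-1}[z(z-\zeta)]}{D_k[1]} .
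\end{equation}
The second constant is fixed by $\langle K_k,1 \rangle = 1$, since by Lagrange interpolation
\begin{equation*}
  \sum_j \omega_j \, D_{k-1}[z(z-z_j)]
  = \sum_{\abs{I}=k} \Delta_I^2 \Bigl( \prod_{i \in I} \omega_i \Bigr) \sum_{j \in I} \prod_{i \in I \setminus \{j\}} \frac{z_i}{z_i-z_j}
  = D_k[1].
\end{equation*}
By~\eqref{eq:heine}, the numbers $\chi_k(1)$ and $\psi_k(1)$ with $1 \le k \le N$ are positive, except that $\chi_N(1)=0$ when $z_1=1$.
The formulas~\eqref{eq:formulas} say that
$e^{r_k} = \chi_{k-1}(1)/\psi_k(1)$ and $e^{l_k} = \chi_k(1)/\psi_k(1)$.
With $l_0=\infty$, the relations~\eqref{eq:recurrence} at $z=1$ become
\begin{equation*}
  e^{-r_k} - e^{-l_{k-1}} = d_k, \qquad e^{r_k} - e^{l_k} = g_k .
\end{equation*}
So the endpoints are ordered as stated. The integral of $b$ over the gap $(r_k,l_{k-1})$ is~$d_k$,
and the integral of $a$ over the patch $(l_k,r_k)$ is~$g_k$.
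Comparing~\eqref{eq:spectral} with~\eqref{eq:recurrence}, we find that $\chi_+ = \chi_{k-1}$ on this gap
and $\psi_+ = \psi_k$ on this patch. Hence $W = \chi_N$, and
\begin{equation*}
  \int b \, \chi_+(z_j,x)^2 \, dx = \sum_{k=1}^N d_k \, \chi_{k-1}(z_j)^2 = \frac{1}{\omega_j},
\end{equation*}
because the square matrix with entries $\sqrt{d_k\omega_j} \, \chi_{k-1}(z_j)$ is orthogonal.

\subsection{Infinite spectral data}

Given an infinite sequence as in Theorem~\ref{thm:inverse}, let $m_n$ be the function just constructed from its first $n$ terms.
Pass to a subsequence with a weak-$*$ limit~$m$.
By Theorem~\ref{thm:limit} with $J_0=J$, the limit has the prescribed data.
If $z_1>1$, then $\int m \le \sum_j w_j < \infty$, so $m \in \M_0$.
If $z_1=1$, then $\phi_+^n(1,x) \to \phi_+(1,x)$, and by~\eqref{eq:gamma} also $\phi_-^n(1,x) \to \phi_-(1,x)$.
For large $r$, the numbers $\chi_+(1,r)$ and $\psi_-(1,-r)$ are nonzero.
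By~\eqref{eq:one-plus} and~\eqref{eq:one-minus}, the integrals $\int_r^\infty m_n$ and $\int_{-\infty}^{-r}(1-m_n)$ are then bounded,
so $m \in \M_1$.

\subsection{Uniqueness}

We use the following special case of the main theorem in~\cite{eckhardt}.

\begin{theorem}[Eckhardt]
  \label{thm:eckhardt}
  Let $W(z) = \prod_j (1-z/z_j)$, where the $z_j>0$ are distinct and $\sum_j 1/z_j<\infty$.
  Let $\eta_j$ be real numbers with $\eta_j/(z_jW'(z_j)) \le 0$.
  Then there is exactly one pair of real entire functions $\Phi_\pm$ of exponential type zero such that
  $\Phi_\pm(0)=1$, $\Phi_-(z_j) = \eta_j\Phi_+(z_j)$ for all~$j$, and $\im(z\Phi_-\Phi_+/W) \ge 0$ for $\im z>0$.
\end{theorem}

Let $m \in \M_0 \cup \M_1$, so that $B>0$ everywhere. For fixed~$x$, put
\begin{equation*}
  \Phi_-(z) = \psi_-(z,x), \qquad \Phi_+(z) = \frac{\psi_+(z,x)}{zB(x)} .
\end{equation*}
By~\eqref{eq:jost}, these functions equal $1$ at $z=0$ and are bounded by $W(-\abs{z})$.
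By~\eqref{eq:gamma}, they are coupled by the constants $\eta_j = -z_jW'(z_j)\,\omega_j B(x)$, which have the required sign.
Let $\im z>0$. Since $(\im \bar\chi\psi)' = -(\im z)\,b\,\abs{\chi}^2$, we have
$\im \bar\chi_-\psi_- \le 0 \le \im \bar\chi_+\psi_+$. Hence
\begin{equation*}
  \im\bigl( \psi_-\psi_+\overline{W} \bigr) = \abs{\psi_-}^2 \im \bar\chi_+\psi_+ - \abs{\psi_+}^2 \im \bar\chi_-\psi_- \ge 0 .
\end{equation*}
By Theorem~\ref{thm:eckhardt}, the value $\psi_+(1,x)$ is thus determined by the spectral data and the number $B(x)$.

For $0<s<B(-\infty)$, let $x(s) = \min\{x : B(x) \le s\}$.
The measure $b\,dx$ is the image of $ds$ under this map, so
\begin{equation*}
  \Psi(s) := \psi_+\bigl(1,x(s)\bigr) = \int_0^s \chi_+\bigl(1,x(s')\bigr) \, ds' .
\end{equation*}
By~\eqref{eq:one-plus}, $e^{x(s)} = \Psi'(s)/\Psi(s)$ for almost every~$s$.

Now suppose that $\tilde m \in \M_0 \cup \M_1$ has the same spectral data as~$m$, and say $L = B(-\infty) \le \tilde B(-\infty)$.
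Then $\Psi=\tilde\Psi$ on $(0,L)$, so $x(s) = \tilde x(s)$ almost everywhere there.
Since $B(x)>s$ if and only if $x<x(s)$, we get $\min(B,L) = \min(\tilde B,L)$.
Hence $m=\tilde m$ on the interval $(x_*,\infty) = \{B<L\}$.
If $x_*=-\infty$, we are done.
Otherwise $m=1$ on $(-\infty,x_*)$, so $z_1=1$ and both functions lie in~$\M_1$. Then
\begin{equation*}
  \tilde\psi_-(1,x_*) = \gamma_1\tilde\psi_+(1,x_*) = \gamma_1\psi_+(1,x_*) = \psi_-(1,x_*) = 1,
\end{equation*}
and~\eqref{eq:one-minus} gives $\tilde m=1$ on $(-\infty,x_*)$.

This completes the proof of Theorem~\ref{thm:inverse}.
Together with Section~\ref{sec:finite} and Propositions~\ref{prop:flow} and~\ref{prop:time}, it also proves Theorem~\ref{thm:formulas}.

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
  Since $\abs{\sqrt{s}-\sqrt{s'}}^2 \le \abs{s-s'}$, the operators $S_\R$ of $m$ and $m_*$ differ by at most
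  $2\norm{m-m_*}_{L^1}^{1/2}$ in Hilbert--Schmidt norm.
  So the $\lambda_j$ and their sum $T$ depend continuously on the initial data.
  If the theorem were false, there would be functions $m_n$, values of solutions at certain times,
  at distance at least $\epsilon$ from $\mathcal{I}$,
  such that $T(m_n) \to T(m_*)$ and $z_j^n \to z_j$ for each eigenvalue $z_j$ of~$m_*$.

  Suppose that $m_*$ is a kink. Translate $m_n$ so that $\omega_1^n=1$.
  Theorem~\ref{thm:limit} and Lemma~\ref{lem:one} give $\phi_+^n(1,0) \to (1,1)^T$,
  and $\gamma_1^n = \prod_{j \ge 2}(1-\lambda_j^n) \to 1$.
  By~\eqref{eq:one-plus} and~\eqref{eq:one-minus}, $m_n - \one_{(-\infty,0)} \to 0$ in~$L^1$, a contradiction.

  Suppose that $m_* \in \M_0$ is an $N$-soliton. Then $\int m_n \to \sum_{j \le N} w_j$, since $\int m$ is conserved.
  Let $\tilde m_n \in \mathcal{I}$ have the norming constants $\omega_1^n,\dots,\omega_N^n$.
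  Pass to a subsequence along which all the ratios $\omega_i^n/\omega_j^n$ converge in $[0,\infty]$,
  and put $i$ and $j$ in the same group when the limit is finite and nonzero.
  For each group, choose a member $j$ and translate by $\ln\omega_j^n$.
  By Theorems~\ref{thm:limit}, \ref{thm:inverse} and~\ref{thm:formulas}, the translates of $m_n$ and $\tilde m_n$
  converge weak-$*$ to the indicator function of the same bounded set.
  The measure of this set is the sum of the $w_i$ in the group.
  Translate these sets back, and let $U_n$ be their union, which is a disjoint union for large~$n$.
  By~\eqref{eq:L1}, both $m_n - \one_{U_n}$ and $\tilde m_n - \one_{U_n}$ tend to zero in~$L^1$. This is again a contradiction.
\end{proof}

\section{Absence of further constants of motion for peakons}
\label{sec:peakons}

Consider the multipeakons~\eqref{eq:peakons} with $x_1<\dots<x_N$. Put $E_j = e^{x_j-x_{j+1}}$ and
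\begin{equation*}
  L_j = \sum_{i<j} p_i e^{x_i-x_j}, \qquad R_j = \sum_{i>j} p_i e^{x_j-x_i}, \qquad h(p) = \tfrac12 p^2 - \tfrac29 p^3 .
\end{equation*}
In the normalization~\eqref{eq:main}, the peakon system of~\cite[Section~3.3]{xql} is
\begin{equation}
  \label{eq:peakon-ode}
  \dot p_j = p_j (L_j-R_j), \qquad \dot x_j = h'(p_j) + (1-2p_j)(L_j+R_j) - 4L_jR_j .
\end{equation}
It induces a polynomial vector field in the variables $p = (p_1,\dots,p_N)$ and $E = (E_1,\dots,E_{N-1})$.

\begin{theorem}
  \label{thm:peakons}
  The system~\eqref{eq:peakon-ode} is Hamiltonian, with
  \begin{equation}
    \label{eq:hamiltonian}
    \begin{gathered}
      H = \sum_j h(p_j) + \sum_{i<j} p_ip_j e^{x_i-x_j}, \\
      \{x_j,p_k\} = \delta_{jk}, \qquad \{x_j,x_k\} = 2\sgn(k-j), \qquad \{p_j,p_k\}=0,
    \end{gathered}
  \end{equation}
  and it conserves $P = \sum_j p_j$.
  If $N \ge 3$, then every constant of motion which is a rational function of $p$ and~$E$ is algebraic over $\R(P,H)$.
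  In particular, the system is not Liouville integrable by such functions.
\end{theorem}

The bracket combines the canonical one for CH peakons with the one for mCH peakons in~\cite{cs2}.
Some restriction on the constants of motion is needed, since wherever the peakons scatter,
their asymptotic amplitudes are trivially conserved.
For CH peakons there are $N$ independent constants of motion which are polynomial in $p$ and~$E$.

The proof follows Poincar\'e's method of resonances, which Kozlov and Treshchev~\cite{kt} applied to exponential interactions.
A group of peakons acts on a peakon to its right only through the effective quantity $\sum p_i e^{x_i}$
(compare the effective positions and amplitudes in~\cite{sl}).
For two CH peakons this quantity is a sum of two exponentials in~$t$. Here it contains infinitely many.

\begin{lemma}
  \label{lem:two}
  Let $0<\alpha_1<\alpha_2<\frac12$, $\delta = h'(\alpha_2)-h'(\alpha_1) > 0$ and $s = e^{-\delta t}$.
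  There is a two-peakon solution for which $p_1$, $p_2$, $E_1$ and $x_2 - h'(\alpha_2)\,t$ are analytic in $s$ at $s=0$,
  where $(p_1,p_2,E_1) = (\alpha_1,\alpha_2,0)$, and for which infinitely many of the coefficients in
  \begin{equation}
    Y := p_1e^{x_1} + p_2e^{x_2} = e^{h'(\alpha_2)\,t} \sum_{k \ge 0} y_k s^k
  \end{equation}
  are nonzero.
\end{lemma}

\begin{proof}
  Let $P = \alpha_1+\alpha_2 < 1$, $\alpha = \alpha_2-\alpha_1$ and $\Gamma = 1-2P/3$, so that $\delta = \Gamma\alpha$.
  In terms of $d = p_2-p_1$, the equations are $\dot d = \frac12(P^2-d^2)E_1$ and $\dot E_1 = dE_1(E_1-\Gamma)$.
  They are solved by
  \begin{equation*}
    d = \alpha \, \frac{1-s}{1+s}, \qquad E_1 = \Gamma \, \frac{\alpha^2-d^2}{P^2-d^2} .
  \end{equation*}
  Then $\dot x_2 = h'(p_2) + (1-2p_2)p_1E_1$ is rational in~$s$, with the value $h'(\alpha_2)$ at $s=0$. This gives the analyticity.
  As $d \to \infty$ we have $\dot x_2 = \frac13(1-P)\,d^2 + O(d)$, so $\dot x_2$ has a double pole at $s=-1$.
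  The logarithmic derivative of a rational function has only simple poles.
  Hence $\dot Y/Y = \dot x_2 + \frac{d}{dt}\ln(p_2+p_1E_1)$ has a double pole at $s=-1$,
  and for the same reason $\sum y_ks^k$ cannot be a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peakons}]
  We have $\partial H/\partial p_j = h'(p_j)+L_j+R_j$, $\partial H/\partial x_j = p_j(R_j-L_j)$, and
  \begin{equation*}
    \sum_{k<j} \frac{\partial H}{\partial x_k} = L_j(p_j+R_j), \qquad \sum_{k>j} \frac{\partial H}{\partial x_k} = -(L_j+p_j)R_j .
  \end{equation*}
  So~\eqref{eq:hamiltonian} generates~\eqref{eq:peakon-ode}. Since $H$ is translation invariant, $P$ is conserved.

  \emph{Restriction to $E=0$.}
  Let $F = F_1/F_2 \neq 0$ be a rational constant of motion, written in lowest terms.
  Then $\dot F_i = QF_i$ for $i=1,2$, with the same polynomial~$Q$.
  We have $\dot p_j = O(E)$ and $\dot E_j = E_j(\delta_j+O(E))$, where $\delta_j = h'(p_j)-h'(p_{j+1})$.
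  Let $E^k = \prod_j E_j^{k_j}$ be a monomial occurring in $F_i$ which is minimal under divisibility.
  Comparing the coefficients of $E^k$ gives $\sum_j k_j\delta_j = Q|_{E=0}$.
  The polynomials $\delta_j$ are linearly independent, so this determines~$k$.
  Hence $E^k$ divides both $F_1$ and~$F_2$, which forces $k=0$.
  Thus \emph{every nonzero rational constant of motion $F$ has a well-defined nonzero restriction $F_0(p)$ to $E=0$.}

  It is therefore enough to prove that $F_0$, $P$ and $H_0 = \sum_j h(p_j)$ satisfy a nontrivial polynomial relation.
  Indeed, the same polynomial in $F$, $P$ and $H$ is then a constant of motion which vanishes at $E=0$, so it is zero;
  and $P$ and $H$ are algebraically independent.
  By the Jacobian criterion, it suffices to show that, for $1 \le j \le N-2$,
  \begin{equation}
    \label{eq:det}
    \det \begin{pmatrix} 1 & 1 & 1 \\ h'(p_j) & h'(p_{j+1}) & h'(p_{j+2}) \\ \partial_jF_0 & \partial_{j+1}F_0 & \partial_{j+2}F_0 \end{pmatrix} = 0 ,
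  \end{equation}
  since these identities imply that $dF_0$ is generically a linear combination of $dP$ and~$dH_0$.

  \emph{Resonances.}
  On the invariant set where $E_i=0$ for all $i \neq j,j+1$, the peakons $j$, $j+1$, $j+2$ obey the three-peakon system,
  and the other amplitudes are constant. Fixing generic values of those, we may assume that $N=3$ and $j=1$.
  Choose $\alpha_1$ and $\alpha_2$ as in Lemma~\ref{lem:two}, generic enough that $F_2(\alpha_1,\alpha_2,p_3,0,0)$
  is a nonzero polynomial in~$p_3$.
  For each $k$ with $y_k \neq 0$, choose a real number $\alpha_3$ such that
  \begin{equation}
    \label{eq:resonance}
    h'(\alpha_3) = h'(\alpha_2) - k\delta .
  \end{equation}
  This gives infinitely many values of $\alpha_3$. After discarding finitely many, we may assume that $\alpha_3 \neq 0$
  and that $F$ is analytic at $(p,E) = (\alpha_1,\alpha_2,\alpha_3,0,0)$.

  Since $\delta \neq 0$, the functions $P$, $H_0$, $p_3$ are local coordinates on $E=0$ near this point.
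  Write $F_0 = \Phi(P,H_0,p_3)$ with $\Phi$ analytic.
  On $E_2=0$, the function $F - \Phi(P,H,p_3)$ is conserved, and it vanishes at $E_1=0$.
  Its lowest term $f(p)E_1^n$ would have to satisfy $n\delta_1f=0$, so the function vanishes on $E_2=0$. Thus
  \begin{equation*}
    F = \Phi(P,H,p_3) + E_2G
  \end{equation*}
  with $G$ analytic. Recall that $\dot p_3 = p_3E_2(p_2+p_1E_1)$.
  Dividing the identity $\dot F=0$ by $E_2$ and setting $E_2=0$, we get
  \begin{equation*}
    \Phi_3 \, p_3 (p_2+p_1E_1) + \dot G + \bigl( \dot x_2 - h'(p_3) \bigr) G = 0,
  \end{equation*}
  where $\Phi_3$ is the derivative of $\Phi$ in its third argument.
  We evaluate this for large $t$ along the solution of Lemma~\ref{lem:two}, with $p_3=\alpha_3$.
  There $\Phi_3$ is constant, and
  \begin{equation*}
    \frac{d}{dt} \Bigl( G \, e^{x_2-h'(\alpha_3)t} \Bigr) = -\Phi_3 \, \alpha_3 \, Y e^{-h'(\alpha_3)t} .
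  \end{equation*}
  By~\eqref{eq:resonance}, the expression being differentiated is a Laurent series in~$s$.
  Since $d/dt = -\delta s \, d/ds$, the left-hand side has no constant term.
  The constant term on the right is $-\Phi_3\alpha_3y_k$.
  Hence $\Phi_3=0$, which means that~\eqref{eq:det} holds at $(\alpha_1,\alpha_2,\alpha_3)$.

  The determinant in~\eqref{eq:det} is a rational function, and it has infinitely many zeros in $p_3$
  for each $(p_1,p_2)$ in a nonempty open set. So it vanishes identically.
\end{proof}

\end{document}
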